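# Quantum Limited Scattering Lengths from Single Spatial Images of Confined Bose-Einstein Condensates.

Claude

*Autonomous unpublished manuscript*

Abstract.
We determine how precisely one *in-situ* image can fix the Thomas-Fermi surface and the scattering length of a harmonically trapped Bose gas. We start from the many-body Hamiltonian, with a repulsive potential whose range lies between the scattering length and the healing length. For large clouds and typical parameters, we prove that two second moments of the image give the best possible estimate, and we find its error in closed form. No fit to the surface or to the full profile does better. For $k_BT\gg\hbar\omega$ the relative error in the scattering length is $(105\,k_BT/8N\mu)^{1/2}$. One view along the tightest axis comes within a factor 3/2 of the best quantum measurement, and two views reach it. For the sodium condensate of Hau *et al.*, the formulas give 0.06–0.3% from one ideal image.

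Near resonant imaging allowed Hau *et al.* [1] to locate the Thomas-Fermi surface of a sodium condensate to better than 1%. Together with the atom number, this gave the scattering length to 15%, with a statistical uncertainty of 10%. The size of a trapped cloud has since become a standard measure of the scattering length [2], and even the dense center of a sodium condensate can now be imaged quantitatively [3]. Less is known about how much information such an image contains. Negretti, Henkel, and Mølmer [4] analyzed images of a soliton, using Bogoliubov theory and assuming Gaussian counting statistics. Baak and Fischer [5] calculated the information on the coupling constant in eigenstates of a few atoms in one dimension. General bounds are available for thermal states [6], and dynamical schemes use evolution time as an additional resource [7].

In this paper we find the smallest error attainable from an image of a three dimensional cloud in equilibrium, together with a prescription that attains it. We are not aware of an earlier result of this kind. The argument assumes neither mean-field theory nor Gaussian statistics. The work is theoretical, and no new measurement is reported.

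We consider $N$ bosons in the Gibbs state at temperature $T>0$. With $\hbar=M=k_B=1$ and $j=x,y,z$, the Hamiltonian is

$$H=\sum_j(K_j+U_j)+W,\qquad K_j=-\frac12\sum_i\frac{\partial^2}{\partial r_{ij}^2},\qquad U_j=\frac{\omega_j^2}{2}\sum_i r_{ij}^2 .\tag{1}$$

The interaction is $W=W[w]$, where

$$W[f]=g\ell^{-3}\sum_{i<k}f\big((\mathbf r_i-\mathbf r_k)/\ell\big),\qquad g=4\pi a .$$

The shape $w$ is fixed, smooth, radial, positive and bounded, with $\int w=1$. Writing $\theta_j=-r_j\partial/\partial r_j$, we require that $|\theta_jw|$ and $|\theta_j\theta_kw|$ be at most a constant times $w$. An example is $w\propto(1+r^2)^{-3}$. Here $a$ is the Born scattering length, which differs from the exact one by a calculable factor $1+O(a/\ell)$. We define

$$\mu=\tfrac12(15Na\,\omega_x\omega_y\omega_z)^{2/5},\qquad R_j=\sqrt{2\mu}/\omega_j,\qquad u=N\mu/7 .\tag{2}$$

All parameters other than $a$ are taken as known. Estimating $\mu$ is then equivalent to estimating $a$ or the Thomas-Fermi radii $R_j$.

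We let $N\to\infty$ while $(\omega_x,\omega_y,\omega_z,a/a_N)$ ranges over a fixed box of positive values, which may be arbitrarily small. The sequences $a_N$, $\ell$, and $T$ depend only on $N$ and obey

$$\mu\to\infty,\qquad a/\ell\to0,\qquad \mu\ell^2\to0,\qquad T^4/N\mu\to0 .\tag{3}$$

The first condition is the Thomas-Fermi limit. The next two place $\ell$ between the scattering length and the healing length, and allow it to be far below the interatomic spacing. The last allows $T$ to be of order $\mu$. We say that a statement holds *typically* if it holds outside a subset of the box whose relative volume tends to zero.

An ideal image records the coordinates of all atoms along a set $P$ of axes. For a column density image, $P$ consists of two axes. The second moments along all three axes are supplied by two simultaneous views. Let

$$Z_j=U_j/\omega_j,\qquad b_j=1/\omega_j,\qquad G_{jk}=1+2\delta_{jk},\qquad(\Omega^2)_{jk}=\omega_jG_{jk}\omega_k .$$

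The eigenvalues of the positive matrix $\Omega$ are the known hydrodynamic frequencies of the monopole and quadrupole modes [8]. We set

$$\Gamma=u\,\Omega^{-1}\coth\frac{\Omega}{2T},\qquad I_P=u^2\,b_P^{\mathsf T}(\Gamma_{PP})^{-1}b_P=\min_v\,u^2\,v^{\mathsf T}\Gamma^{-1}v .\tag{4}$$

The subscript $P$ restricts a vector or matrix to the recorded axes. The minimum is over vectors with $v_j=b_j$ for $j\in P$, and the two forms agree by completing the square. We write $I$ for $I_P$ when all three axes are recorded. Our result has three parts.

**(A)** *One weighted sum of the moments $Z_j$, $j\in P$, gives an estimate $\hat\mu$ that typically satisfies*

$$\big\langle(\hat\mu/\mu-1)^2\big\rangle\le[1+o(1)]/I_P .\tag{5}$$

**(B)** *Let $T$ stay above a fixed positive value, however small, and let $\lambda<1$ be constant. No estimate from the image, however processed, typically has $\langle(\hat\mu/\mu-1)^2\rangle\le\lambda/I_P$. With $I_P$ replaced by $I$, the same holds for every quantum measurement on the gas.*

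**(C)** *For one view along the axis of highest frequency, $I_P\ge\frac49I$ in every trap and at every temperature.*

To first order in the error, the optimal precisions are therefore $\Delta R/R=\frac12I_P^{-1/2}$ and $\Delta a/a=\frac52I_P^{-1/2}$. They lie far below the accuracy of the Thomas-Fermi approximation itself. Nevertheless, the only energy estimate that the proof needs is the leading one, and we begin with it.

Multiply each $K_j$ by a fixed positive number, and replace $w$ by a fixed even, bounded, integrable $w'\ge0$ with $\int w'>0$. We claim that the free energy is

$$F=5u\Big(\int w'\Big)^{2/5}[1+o(1)],\tag{6}$$

uniformly in the box. The proof adapts the cell method of Lieb, Seiringer, and Yngvason [9]. We absorb $\int w'$ into $g$.

For the upper bound, put all atoms in an orbital $\chi$ that smoothly approximates the Thomas-Fermi profile. The kinetic energy is $O(N/\mu)=o(u)$. By Young's inequality the interaction energy is at most $\frac12gN^2\int\chi^4$. Hence the ground state energy satisfies $F\le E_0\le5u[1+o(1)]$.

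For the lower bound, take a function $q\ge0$ with mean $\bar q$ on a cube of side $L$. For $0<\eta<1$ and any $\psi$,

$$\int q|\psi|^2\ge(1-\eta)\,\bar q\int|\psi|^2-\frac{c_0}{\eta}\|q\|_{3/2}\int|\nabla\psi|^2,\tag{7}$$

with a universal constant $c_0$. To see this, use $|\psi|^2\ge(1-\eta)|\bar\psi|^2-\eta^{-1}|\psi-\bar\psi|^2$ and $L^3|\bar\psi|^2=\int|\psi|^2-\int|\psi-\bar\psi|^2$. By Hölder's inequality, both $\int q|\psi-\bar\psi|^2$ and $\bar q\int|\psi-\bar\psi|^2$ are at most $\|q\|_{3/2}\|\psi-\bar\psi\|_6^2$. Sobolev's inequality then gives Eq. (7).

Now divide space into cubes with Neumann boundary conditions and drop the interactions between cubes. With $n_0=\mu/g$, choose $L=\Lambda\max(\ell,n_0^{-1/3})$, where $\Lambda$ is large and fixed. Let $m_0=n_0L^3\ge\Lambda^3$. By Eq. (3), $L/R_j\to0$ and

$$m_0g/\ell=\Lambda^3\max(\mu\ell^2,\,g/\ell)\to0 .$$

For a pair of atoms in one cube, apply Eq. (7) to the first atom with $q$ the pair potential. Then apply it to the second atom with $q$ the resulting average. Both norms $\|q\|_{3/2}$ are $O(g/\ell)$, and for large $\Lambda$ the final mean is at least $(1-\eta)g/L^3$. The pair energy is thus at least

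$$\gamma=(1-\eta)^3g/L^3=(1-\eta)^3\mu/m_0,$$

less $O(g/\eta\ell)$ times the kinetic energy of the pair.

Let $p$ be the least even integer above $8m_0$. For $m\le p$ atoms in the cube, the kinetic energy absorbs all these losses, because $pg/\ell\to0$. The kinetic plus interaction energy is then at least $\gamma m(m-1)/2$. For $m>p$, split the atoms into groups of sizes between $p/2$ and $p$, and drop the interactions between groups. The energy is at least $m\gamma(p/2-1)/2$, which exceeds $m\mu$ for small $\eta$.

Let $V_c$ be the minimum of the trap potential $V$ on cube $c$. Subtracting $\mu m$ and minimizing over $m$ in each cube gives

$$E_0-\mu N\ge-\sum_c\frac{(\mu-V_c+\gamma/2)_+^2}{2\gamma}.$$

We take $N\to\infty$, then $\Lambda\to\infty$, then $\eta\to0$. The sum becomes $(2g)^{-1}\int(\mu-V)_+^2=2u$, so $E_0\ge5u[1-o(1)]$.

Finally, $H\ge(1-\eta)E_0+\eta H_{\rm osc}$, where $H_{\rm osc}$ omits the interaction. The partition function of $\eta H_{\rm osc}$ is at most $\prod(1-e^{-\eta e/T})^{-1}$, the product running over the one-atom excitation energies $e$. Its logarithm is $O(T^3/\eta^3)$. Therefore $F\ge(1-\eta)E_0-O(T^4/\eta^3)$, and Eq. (6) follows from Eq. (3).

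Mean values follow from concavity [10]. If $F(s)$ is the free energy of $H+sO$, then for $s>0$ the mean $\langle O\rangle$ lies between $[F(s)-F(0)]/s$ and $[F(0)-F(-s)]/s$. We insert Eq. (6) and let $s\to0$ after $N\to\infty$. Uniformly in the box,

$$\langle K_j\rangle=o(u),\qquad\langle U_j\rangle=u+o(u),\qquad\langle W[f]\rangle=2u\int f+o(u).\tag{8}$$

The last relation holds for each fixed even $f$ with $|f|\le{\rm const}\cdot w$. It applies to $w$, $\theta_jw$, and $\theta_j\theta_kw$, all of which have unit integral.

To pass from mean values to fluctuations we use the Duhamel inner product [11]. Let $E_n$ and $\rho_n$ be the energies and Gibbs weights, and let $\delta O=O-\langle O\rangle$. Then

$$(O,O')=\sum_{mn}(\delta O)^*_{mn}(\delta O')_{mn}\,\frac{\rho_n-\rho_m}{E_m-E_n},\qquad\|O\|^2=(O,O),$$

where the quotient means $\rho_n/T$ if $E_m=E_n$. The operation $\mathcal LO=[H,O]$ multiplies $O_{mn}$ by $E_m-E_n$, so it is self-adjoint for this product. All operators below are bounded relative to $H$, so the sums converge. Put $\varphi(e)=(e/2)\coth(e/2T)$. For Hermitian $O$ and $O'$, four facts can be read off in the eigenbasis:

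1. Adding $sO$ to $H$ changes $\langle O'\rangle$ at the rate $-(O,O')$.
2. For any $D$, $(O,[H,D])=\langle[O,D]\rangle$.
3. The symmetrized covariance of $O$ and $O'$ is $(O,\varphi(\mathcal L)O')$.
4. The quantum Fisher information for $s$ in $H+sO$, namely $2\sum|(\partial_s\rho)_{mn}|^2/(\rho_m+\rho_n)$, equals $(O,\varphi(\mathcal L)^{-1}O)$.

The quantum Fisher information bounds the Fisher information of every measurement [12].

As in the sum rule treatment of collective modes [8], we introduce the dilation generators $D_j=\sum_i(r_{ij}\,\partial/\partial r_{ij}+\frac12)$ and set $A_j=[H,D_j]$. Direct calculation gives

$$A_j=2K_j-2U_j+W[\theta_jw],\qquad[U_k,D_j]=-2\delta_{jk}U_j,\qquad[W,D_j]=W[\theta_jw],$$

$$[A_k,D_j]=4\delta_{jk}(K_j+U_j)+W[\theta_j\theta_kw],\qquad\mathcal L^2U_j=-\omega_j^2A_j .$$

By fact 2 and Eq. (8), up to uniform errors $o(u)$,

$$(U_k,A_j)=-2u\,\delta_{jk},\qquad(W,A_j)=2u,\qquad(A_k,A_j)=2u\,G_{jk}.\tag{9}$$

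The central step is to show that the $A_j$ exhaust both the trap energies and the interaction energy. Define the remainders

$$B_j=U_j+(G^{-1}A)_j,\qquad B_0=W-\tfrac15\sum_jA_j,$$

where $(G^{-1})_{jk}=\frac12(\delta_{jk}-\frac15)$. Equation (9) gives

$$(B_j,B_k)=(U_j,U_k)-2u(G^{-1})_{jk}+o(u),\qquad\|B_0\|^2=\|W\|^2-\tfrac65u+o(u).\tag{10}$$

Let $s_j=\ln\omega_j^2$ and $s_0=\ln a$. By Eq. (2), $\partial u/\partial s_j=u/5$ and $\partial u/\partial s_0=2u/5$. Fact 1 then yields the exact identities

$$\|U_j\|^2-\tfrac45u=\Big(1-\frac{\partial}{\partial s_j}\Big)\big(\langle U_j\rangle-u\big),\qquad\|W\|^2-\tfrac65u=\Big(1-\frac{\partial}{\partial s_0}\Big)\big(\langle W\rangle-2u\big).$$

By Eq. (8), each right side integrates to $o(u)$ across the box. By Eq. (10), the left sides equal $\|B_j\|^2$ and $\|B_0\|^2$ up to $o(u)$. Since these norms are nonnegative, their values cannot cancel in the integral. Averaging a susceptibility over its own coupling is a device familiar from spin glass theory [13].

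It follows that, with $\beta=u^{-1/2}(\|B_0\|+\sum_j\|B_j\|)$, the function

$$\epsilon=\beta+\beta^2+\epsilon_N$$

*has a mean over the box that tends to zero*. Here $\epsilon_N\to0$ is a sequence bounding the uniform errors above in units of $u$.

This controls both the signal and the noise. For the signal, Eqs. (9) and (10) and the Schwarz inequality give

$$(W,U_j)=(B_0,U_j)+\tfrac15\sum_k(A_k,U_j)=-\tfrac25u+O(u\epsilon).$$

Since $\mu\propto a^{2/5}$, fact 1 implies that in a fixed trap

$$\partial\langle Z_j\rangle/\partial\mu=\tfrac17Nb_j[1+O(\epsilon)].\tag{11}$$

For the noise, substitute $A=G(B-U)$ into the expression for $\mathcal L^2U_j$. Together with Eq. (10), this gives

$$\mathcal L^2Z_j=(\Omega^2Z)_j-\omega_j(GB)_j,\qquad(Z_j,Z_k)=2u(\Omega^{-2})_{jk}+O(u\epsilon).$$

Let $Y$ be the component of $Z$ along a unit eigenvector of $\Omega$ with eigenvalue $\Omega_\alpha$. Then $\|(\mathcal L^2-\Omega_\alpha^2)Y\|=O(\beta\sqrt u)$. The function $\varphi$ is even and $|\varphi'|\le\frac12$, so $|\varphi(e)-\varphi(\Omega_\alpha)|\le|e^2-\Omega_\alpha^2|/2\Omega_\alpha$. Therefore

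$$\big\|[\varphi(\mathcal L)-\varphi(\Omega_\alpha)]Y\big\|=O(\beta\sqrt u).\tag{12}$$

Every $\varphi(\Omega_\alpha)$ is of order $1+T$. Fact 3 now shows that

$${\rm Cov}(Z_j,Z_k)=\Gamma_{jk}+O\big(u(1+T)\epsilon\big),\tag{13}$$

and all eigenvalues of $\Gamma$ are of order $u(1+T)$.

We can now prove (A). From the image, form

$$S=\sum_{j\in P}c_jZ_j,\qquad c=\frac{(\Gamma_{PP})^{-1}b_P}{b_P^{\mathsf T}(\Gamma_{PP})^{-1}b_P}.\tag{14}$$

The weights are bounded and do not depend on the unknown $a$. Let $\bar S(\mu)$ be the exact mean of $S$. Equations (11) and (13) give

$$\bar S'(\mu)=\tfrac17N[1+O(\epsilon)],\qquad{\rm Var}\,S=\frac{u^2}{I_P}[1+O(\epsilon)].$$

Choose $\hat\mu$ in the allowed interval to minimize $|\bar S(\hat\mu)-S|$. The range of $\bar S$ is an interval, so $|\bar S(\hat\mu)-\bar S(\mu)|\le|S-\bar S(\mu)|$.

The slope is controlled only on average, so we must exclude distant false solutions. By the Hardy-Littlewood maximal inequality, the points that end some interval on which the mean of $\epsilon$ exceeds $\eta$ have total length at most $2\eta^{-1}\int\epsilon\,d\mu$. Take $\eta$ to be the square root of the mean of $\epsilon$ over the box. These points then occupy a vanishing fraction of the box. At every other point $\epsilon\le\eta$, and for *all* allowed $\mu'$,

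$$|\bar S(\mu')-\bar S(\mu)|\ge\tfrac17N[1-O(\eta)]\,|\mu'-\mu| .$$

Putting $\mu'=\hat\mu$ gives $\langle(\hat\mu-\mu)^2\rangle\le(7/N)^2\,{\rm Var}\,S\,[1+o(1)]$, which is Eq. (5).

One might expect that the sharp surface, or correlations between pixels, would carry information that the moments miss. To show that they do not, we use the fact that an image is unchanged when the cloud is stretched along the line of sight. The idea of minimizing over unobserved transformations is borrowed from ref. [14].

Change $a$ to $ae^s$ and at the same time apply the unitary operator $\exp(-s\sum_{j\notin P}t_jD_j)$. For any real $t_j$ the image has the same statistics as without this operator. The state is a Gibbs state whose Hamiltonian has, at $s=0$, the derivative

$$O=W+\sum_{j\notin P}t_jA_j .$$

Now $W=-\sum_jU_j+B_0+\sum_jB_j$ and $A=G(B-U)$. Thus $O$ differs from $-\frac15v^{\mathsf T}\Omega^2Z$ by a remainder of norm $O(\beta\sqrt u)$, where $v_j=b_j$ for $j\in P$ and $v_j=b_j(1+5t_j)$ otherwise. We choose the $t_j$ to give the minimum in Eq. (4). They are bounded.

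Since $\varphi\ge T$, Eq. (12) implies $\|[\varphi(\mathcal L)^{-1}-\varphi(\Omega_\alpha)^{-1}]Y\|=O(\beta\sqrt u/T)$. By fact 4, the information on $\ln a$ in the image is at most

$$(O,\varphi(\mathcal L)^{-1}O)=\frac{2u}{25}\,v^{\mathsf T}\Omega^2\varphi(\Omega)^{-1}v+O(u\epsilon/T)=\frac4{25}I_P[1+O(\epsilon)].\tag{15}$$

The last step uses the lower bound on $T$, which makes $I_P$ of order $u/T$. The information on $\mu$ therefore obeys $\mathcal F\le I_P\mu^{-2}[1+O(\epsilon)]$. If no dilation is applied, Eq. (15) is the quantum Fisher information itself, with $I_P=I$, and it bounds every measurement.

To cover biased estimates we use the van Trees inequality [15]. For a smooth prior $\Pi$ that vanishes at the ends of its interval,

$$\int\Pi\,\langle(\hat\mu-\mu)^2\rangle\ge\Big[\int\Pi\,\mathcal F+\int\Pi'^2/\Pi\Big]^{-1}.$$

Suppose that an estimate typically achieves $\lambda/I_P$. Fix a large number $Q$, and cut each line of fixed trap frequencies into windows of length $h=Q\mu/\sqrt{I_P}$. Since $I_P\to\infty$, both $\mu$ and $I_P$ are constant on a window up to factors $1+o(1)$. By averaging, we can choose windows on which the mean of $\epsilon$ and the fraction of exceptional points both tend to zero.

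Move $\hat\mu$ to the nearest point of the chosen window. This cannot increase its error, and it limits the error to $h$ at the exceptional points. A $\cos^2$ prior on the window has $\Pi\le2/h$ and $\int\Pi'^2/\Pi=4\pi^2/h^2$. The inequality then gives

$$\lambda+o(1)\ge[1+4\pi^2/Q^2+o(1)]^{-1}.$$

As $Q$ is arbitrary, $\lambda\ge1$. This proves (B).

For (C), the partial fraction series of the hyperbolic tangent gives

$$u^2\Gamma^{-1}=4uT\sum_{n\ge0}(1+\nu_n^2\Omega^{-2})^{-1},\qquad\nu_n=(2n+1)\pi T .$$

The minimum of a sum is at least the sum of the minima. The $n$th minimum in Eq. (4) is $4uT$ times the sum of all entries of the inverse of the $P$ block of the matrix

$$\big(\omega_j^2+\tfrac12\nu_n^2\big)\delta_{jk}-\tfrac1{10}\nu_n^2 .$$

This is a rank one change of a diagonal matrix. Inverting it, we find

$$I_P\ge40\,uT\sum_{n\ge0}\frac1{\nu_n^2}\,\frac{X_{n,P}}{1-X_{n,P}},\qquad X_{n,P}=\frac15\sum_{j\in P}\frac{\nu_n^2}{\nu_n^2+2\omega_j^2}.\tag{16}$$

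Equality holds when all three axes are recorded, and in that case we write $X_n$. Clearly $X_n\le\frac35$. Dropping the axis of highest frequency leaves $X_{n,P}\ge\frac23X_n$. Each term is therefore reduced by a factor no smaller than $2(1-X_n)/(3-2X_n)\ge\frac49$, which proves (C).

The limits of Eq. (4) are simple. In ordinary units, with $P$ a single view,

$$I=\frac{15}{14}\frac{N\mu}{k_BT},\qquad I_P=\frac49I\qquad(k_BT\gg\hbar\omega_j,\ \text{any trap}),$$

$$I=\frac{3\sqrt5}{7}\frac{N\mu}{\hbar\omega},\qquad I_P=\frac{I}{1+\sqrt{5/8}}\qquad(k_BT\ll\hbar\omega,\ \text{spherical trap}).$$

The first line shows that the constant in (C) is sharp. At fixed $a$, trap, and temperature, the errors fall as $N^{-7/10}$ for as long as the gas remains dilute. Independent atoms drawn from the Thomas-Fermi profile would give a relative variance $5/(9N)$ for the same moment in a spherical trap. The true variance is lower by a factor of order $\max(k_BT,\hbar\omega)/\mu$ when this ratio is small.

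The spherical condensate of ref. [1] had $N=1.6\times10^6$ and $\omega=87$ rad/s. With $a=27.5$ Å this gives $\mu=21\hbar\omega$, or 14 nK. The leading order formulas yield the following statistical errors.

| | $\Delta R/R$ | $\Delta a/a$ |
|---|---|---|
| Measured in ref. [1] | below 1% | 10% |
| One ideal image, $k_BT=\mu$ | 0.057% | 0.29% |
| One ideal image, $k_BT\ll\hbar\omega$ | 0.012% | 0.059% |
| Two ideal views, $k_BT\ll\hbar\omega$ | 0.009% | 0.044% |

For comparison, Feshbach spectroscopy gives the sodium scattering length to about 0.4% [16]. The table does not include finite size corrections or systematic errors.

The surface need not be resolved. Convolution of the image with a known centered kernel of finite variance only adds a constant to each $Z_j$. Independent Gaussian displacements of the atoms, with variance $\sigma^2$ per axis, add $2u\sigma^2[1+o(1)]+N\omega_j^2\sigma^4/2$ to its variance. This is negligible beside $\Gamma$ when $\sigma$ is small compared with the oscillator length, which is 5.6 µm in the example. Photon noise lies outside our proof. As an order of magnitude estimate, at optical densities near one it becomes negligible when each atom scatters many more than $\mu/\max(k_BT,\hbar\omega)$ photons.

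Several limitations should be kept in mind. The image must give the column density of the whole cloud, including its center. An absolute value of $a$ requires $N$, the magnification, and the trap to be calibrated to matching accuracy. It also requires $\bar S(\mu)$ beyond the Thomas-Fermi approximation, although changes of $a$ need only the slope in Eq. (11). Our proof does not cover hard cores or resonant potentials, for which $a\gtrsim\ell$. We expect the same formulas to hold for such gases when dilute, but have not shown this. Finally, (B) is not proved at strictly zero temperature.

In conclusion, we have found the optimal precision with which an image determines the Thomas-Fermi surface and scattering length of a large trapped Bose gas, for the interactions specified in Eq. (3). Two second moments attain this precision, and no other analysis of the image improves on them. The remaining error is the thermal and zero point motion of three collective modes. A single view along the tightest axis is always within a factor 3/2 of the limit set by quantum mechanics.

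**References**

[1] L. V. Hau, B. D. Busch, C. Liu, Z. Dutton, M. M. Burns, and J. A. Golovchenko, Phys. Rev. A **58**, R54 (1998); arXiv:cond-mat/9804278.

[2] S. L. Cornish *et al.*, arXiv:cond-mat/0004290; S. E. Pollack *et al.*, arXiv:0811.4456; L. W. Clark *et al.*, arXiv:1506.01766.

[3] C. Mordini *et al.*, arXiv:2003.13627.

[4] A. Negretti, C. Henkel, and K. Mølmer, arXiv:0807.0751.

[5] J.-G. Baak and U. R. Fischer, arXiv:2209.06193.

[6] M. Mehboudi, L. A. Correa, and A. Sanpera, arXiv:1604.06400; L. P. García-Pintos *et al.*, arXiv:2401.10343; P. Abiuso *et al.*, arXiv:2402.06582.

[7] S. Boixo *et al.*, arXiv:0906.0962.

[8] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

[9] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998); E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

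[10] R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964).

[11] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[12] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[13] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[14] B. M. Escher, L. Davidovich, N. Zagury, and R. L. de Matos Filho, Phys. Rev. Lett. **109**, 190404 (2012).

[15] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[16] S. Knoop *et al.*, Phys. Rev. A **83**, 042704 (2011); arXiv:1102.0572.
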